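\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\newtheorem*{ThD}{Theorem D}
\newtheorem*{ThE}{Theorem E}
\newtheorem*{Qone}{Question 1}
\newtheorem*{Qtwo}{Question 2}
\newtheorem*{Cond}{Condition $\mathrm{Y}_p$}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bp}{\mathcal{B}_p}
\newcommand{\Yp}{$\mathrm{Y}_p$}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Syl}{Syl}
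\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Commuting pairs and monomial groups]{Commuting pairs and normal subgroups of monomial groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a monomial group of odd order with normal subgroups $F\le R$ such that $F$ and $G/R$ are nilpotent and $R/F$ has abelian Sylow subgroups. We prove that all subnormal subgroups of $G$ are monomial, and that all linear limits of irreducible characters of its normal subgroups are nilpotent. Neither the nilpotent length nor the number of prime divisors of $|G|$ is restricted. We also characterize the monomial groups of this shape by centralizers of $p'$-elements. The main tool is a counting formula for commuting pairs of automorphisms, which supplies extendible characters without the use of regular orbits.
\end{abstract}

\maketitle

\section{Introduction}

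An irreducible character of a finite group is \emph{monomial} if some linear character of a subgroup induces it, and an \emph{$M$-group} is a group having only monomial irreducible characters. Normal Hall subgroups of $M$-groups are $M$-groups, by Dornhoff \cite{do} and Seitz \cite{se}. Arbitrary normal subgroups need not be, but the example of Dade \cite{da1} and van der Waall \cite{wa} depends on the prime $2$. This left the following problem.

\begin{Qone}
If $G$ is an $M$-group of odd order, is every normal subgroup $N$ of $G$ an $M$-group?
\end{Qone}

Loukaki \cite{lo} proposed a sharper form. Given $\psi\in\Irr(N)$, apply the Clifford correspondence over linear characters of normal subgroups of $G$ inside $N$, and repeat for as long as possible. The result is a \emph{linear limit} $(G',N',\psi')$ of $(G,N,\psi)$, and $\psi'$ induces $\psi$. We call the limit \emph{nilpotent} if $N'/\Ker((\psi')^{G'})$ is nilpotent. In that case $\psi$ is monomial.

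\begin{Qtwo}
With $G$ and $N$ as in Question 1, does each $(G,N,\psi)$ have a nilpotent linear limit?
\end{Qtwo}

Earlier work around Question 1 includes \cite{da,pa,na}. Loukaki answered both questions for groups of order $p^aq^b$ \cite{thesis,lo}. For an arbitrary number of primes, one approach has been Isaacs' conjecture that in an $M$-group of odd order every primitive character of a subgroup that induces irreducibly is linear. This would answer Question 1 (see \cite{lew2}). Huang and Hua \cite{hh} recently proved the conjecture when $G$ has nilpotent length at most $3$, and disproved it in length $4$. We prove the following.

\begin{ThA}
Let $G$ be an $M$-group of odd order. Assume that $G$ has normal subgroups $F\le R$ such that $F$ and $G/R$ are nilpotent, while the Sylow subgroups of $R/F$ are abelian. Then Questions 1 and 2 have positive answers for all $N\unlhd G$, and every subnormal subgroup of $G$ is an $M$-group.
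\end{ThA}

The nilpotent groups $F$ and $G/R$ are arbitrary, and $R/F$ may have any nilpotent length. The counterexample of Huang and Hua satisfies the hypothesis, so the theorem reaches groups for which Isaacs' conjecture is false.

The difficulty is the one identified in \cite{lo}. Let $\beta$ be an irreducible character of a normal $p'$-subgroup $J$. Monomiality of the characters above $\beta$ restricts the $p$-structure of the stabilizer of $\beta$, but only so far as $\beta$ extends. One therefore wants to trade $\beta$ for a character that extends better. Theorem D of \cite{lo}, and its refinement in \cite{hh}, do this for nilpotent $J$ by constructing regular orbits. We allow $J$ to be arbitrary, and find the new character by counting.

Let $C\unlhd X$ and $\theta\in\Irr(C)$, and let $b,y\in X$ fix $\theta$ and commute modulo $C$. The obstruction to extending $\theta$ to $C\gen{b,y}$ is a root of unity $c_\theta(b,y)$, whose definition is recalled in Section 2.

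\begin{ThB}
Let $C$ be a normal $p'$-subgroup of a finite group $X$. Let $b,y\in X$ commute modulo $C$, where $y$ is a $p'$-element. Let $R/C$ be a $p$-subgroup of $X/C$ that is centralized by $b$ and normalized by $y$. Then the sum of the $c_\theta(b,y)$, over all $\gen{b,y}$-invariant $\theta\in\Irr(C)$ with trivial stabilizer in $R/C$, equals the number of $y$-invariant $C$-conjugacy classes in the coset $Cb$ with trivial stabilizer in $R/C$. In particular this sum is non-negative.
\end{ThB}

In our application $b$ does not centralize the $p$-group of interest. However, $c_\theta(b,y)$ is unchanged when $\mathrm{SL}_2(\ZZ)$ acts on the pair $(b,y)$, and an abelian group acts cyclically on each of its simple modules. So we can move the pair until $b$ centralizes a simple module that obstructs monomiality. This leads to the next theorem. If a $p'$-group $Y$ acts on a $p$-group $E$, we call $\alpha\in\Irr(E)$ \emph{$Y$-monomial} when it is induced from a $Y$-invariant linear character of a $Y$-invariant subgroup.

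\begin{ThC}
Let $G$ have odd order, and let $M\unlhd G$ have a normal $p$-complement $J$. Assume that $G/M$ is $p$-nilpotent and that $M/O_p(M)$ has abelian Sylow $p$-subgroups. Let $Z\le M$ be a central $p$-subgroup of $G$, and let $\zeta\in\Irr(Z)$ be such that all members of $\Irr(G|\zeta)$ are monomial. If $\beta\in\Irr(J)$, if $\alpha\in\Irr(M(\beta)/J)$ lies over $\zeta$, and if $y\in G$ is a $p'$-element fixing $\beta$ and $\alpha$, then $\alpha$ is $\gen y$-monomial.
\end{ThC}

Linear reductions allow us to apply Theorem C to groups satisfying

\begin{Cond}
There are normal subgroups $G_1\le G_2\le G_3\le G_4$ of $G$ such that $G_1$ and $G/G_4$ are $p$-groups, $G_2/G_1$ and $G_4/G_3$ are $p'$-groups, and $G_3/G_2$ is an abelian $p$-group.
\end{Cond}

For a group $X$ of odd order, let $\Bp(X)$ be the set of $\chi\in\Irr(X)$ such that $\chi(us)=\chi(us^{-1})$ whenever $u$ is a $p$-element commuting with the $p'$-element $s$. (These are Isaacs' $B_p$-characters, although we shall not need that fact.)

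\begin{ThD}
Let $G$ have odd order and satisfy Condition \Yp\ for every prime $p$. Then $G$ is an $M$-group if and only if, for every $p$ and every $p'$-element $x\in O_{p,p'}(G)$, all members of $\Bp(C_G(x))$ are monomial.
\end{ThD}

Theorem A is a consequence of the following more precise statement.

\begin{ThE}
Let $N$ be a normal subgroup of an $M$-group $G$ of odd order. Assume that $G$ satisfies Condition \Yp\ whenever the Sylow $p$-subgroups of $N$ are non-abelian. Then all linear limits of $(G,N,\psi)$ are nilpotent, for every $\psi\in\Irr(N)$. Hence $N$ is an $M$-group.
\end{ThE}

We do not settle Question 1 for all groups of odd order. Remark \ref{where} shows where our hypotheses are needed.

Theorem B is proved in Section 2. Section 3 collects what we need about linear limits, and Section 4 contains the proof of Theorem C. In Section 5 we pass between characters and centralizers, and in Section 6 we prove the remaining theorems. All groups are finite. Our notation is that of \cite{is}, except that, as in \cite{lo}, the stabilizer in $X$ of characters $\alpha,\beta,\dots$ is written $X(\alpha,\beta,\dots)$. By Glauberman's lemma we mean \cite[13.8 and 13.9]{is}.

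\section{Proof of Theorem B}

Let $C\unlhd X$, and let $e_\theta\in\CC C$ be the central idempotent of $\theta\in\Irr(C)$. For $b\in X(\theta)$, the elements of $(\CC C)be_\theta$ that commute with $C$ form a line $\CC u_{\theta,b}$. If $y\in X(\theta)$ commutes with $b$ modulo $C$, we define $c_\theta(b,y)$ by
\[
y^{-1}u_{\theta,b}\,y=c_\theta(b,y)\,u_{\theta,b}.
\]
These lines span the twisted group algebra of $X(\theta)/C$ associated with $\theta$, on which $y$ acts as conjugation by $u_{\theta,y}$. This gives the following standard facts.
\begin{itemize}
\item The function $c_\theta$ is an alternating bicharacter on each abelian subgroup of $X(\theta)/C$.
\item The map $b\mapsto c_\theta(b,y)$ is a linear character of the centralizer of $yC$ in $X(\theta)/C$.
\item We have $c_\theta(b,y)=1$ if and only if $\theta$ extends to $C\gen{b,y}$, and this holds if and only if $b$ fixes the extensions of $\theta$ to $C\gen y$.
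\end{itemize}
The elements $y$ with $c_\theta(\cdot,y)=1$ are the good elements of Gallagher \cite{ga}. Functions on commuting pairs of this kind also occur as the $2$-characters of \cite{gk}.

The next proposition adapts to a coset Brauer's comparison of classes and blocks of defect zero.

\begin{proposition}\label{trace}
Let $C$ be a normal $p'$-subgroup of $X$. Let $b,y\in X$ commute modulo $C$, with $y$ a $p'$-element, and let $R/C\le X/C$ be centralized by $b$ and normalized by $y$. Assume that $b=1$ or that $R/C$ is a $p$-group. Let $U$ be the complex span of the relative traces $\Tr_C^R(u_{\theta,b})$, where $\theta$ is $b$-invariant and $R(\theta)$ is a $p'$-group. Then the trace of $y$ on $U$ is the number of $y$-invariant $R$-classes of elements $x\in Cb$ for which $C_R(x)$ is a $p'$-group.
\end{proposition}

\begin{proof}
Let $\OO$ be the localization, at a prime above $p$, of the ring of integers in the field of $|X|$-th roots of unity, and let $k$ be its residue field. Let $\Lambda$ consist of the elements of $(\OO C)b$ that commute with $C$. The $C$-class sums in $Cb$ form a basis of $\Lambda$. As $p\nmid |C|$, the ring $\OO C$ is the direct product of the full matrix rings $\OO Ce_\theta$, whose $\OO$-automorphisms are inner. So suitably scaled elements $u_{\theta,b}$, for $b$-invariant $\theta$, form a second basis.

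We compute $I=\Tr_C^R(k\otimes\Lambda)$ in both bases. The trace of the class sum of $x$ is $|C\,C_R(x):C|$ times the sum of the $R$-class of $x$. Hence the sums of the $R$-classes with $p\nmid|C_R(x)|$ form a basis of $I$.

The group $R$ permutes the lines $ku_{\theta,b}$, and $R(\theta)$ acts on $ku_{\theta,b}$ by a linear character. So the trace of $u_{\theta,b}$ vanishes in $k\otimes\Lambda$ if $p$ divides $|R(\theta)|$. Otherwise our assumption shows that $R(\theta)$ fixes $u_{\theta,b}$, and the trace is non-zero. Thus the traces spanning $U$, one for each $R$-orbit, also reduce to a basis of $I$.

We now have two $\OO\gen y$-lattices whose reductions are isomorphic to $I$. Since $y$ has order prime to $p$, they afford the same character.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $m=|C_{R/C}(y)|$. By Glauberman's lemma, each $y$-invariant regular orbit of $R/C$, on characters or on classes, has exactly $m$ members fixed by $y$. If $\theta$ is such a member, then $y$ multiplies $\Tr_C^R(u_{\theta,b})$ by $c_\theta(b,y)$. So the two quantities in the theorem are $m$ times the two quantities in Proposition \ref{trace}.
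\end{proof}

The case $b=1$ will be used in the following form.

\begin{corollary}\label{dict}
Let $M\unlhd G$ have a normal $p$-complement $J$. Let $D$ be a $p$-subgroup of $M$, put $C=C_J(D)$, and let $y\in N_G(D)$ be a $p'$-element.
\begin{enumerate}
\item[(a)] If $y$ centralizes some $x\in J$ with $D\in\Syl_p(C_M(x))$, then $y$ fixes some $\beta\in\Irr(J)$ with $M(\beta)=JD$.
\item[(b)] Let $J_0\le J$ be normal in $G$. If $y$ fixes some $\beta_0\in\Irr(J_0)$ with $D\in\Syl_p(M(\beta_0))$, then an element of $Cy$ centralizes some $x\in J_0$ with $D\in\Syl_p(C_M(x))$.
\end{enumerate}
\end{corollary}

\begin{proof}
We work in $N_G(D)/D$, identify $C$ with its image, and put $R=N_M(D)/D$. Then $R/C$ is a $p$-group. A $p$-subgroup is a Sylow subgroup exactly when it is a Sylow subgroup of its normalizer. So $D$ is a Sylow subgroup of the stabilizer in $M$ of a $D$-fixed element, or character, exactly when the stabilizer in $R$ of that element, or of the Glauberman correspondent of that character, is a $p'$-group.

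For $b=1$ we may take $u_{\theta,1}=e_\theta$. Proposition \ref{trace} then says that $R$ has as many $y$-invariant orbits with $p'$-stabilizers on $\Irr(C)$ as on $C$. The same holds with $C_{J_0}(D)$ in place of $C$. In (a) we obtain such an orbit on $\Irr(C)$. It contains a $y$-invariant character by Glauberman's lemma, and we take $\beta$ corresponding to it. In (b) we obtain such an orbit on $C_{J_0}(D)$. It contains a $y$-invariant $C$-class, and we take $x$ in that class.
\end{proof}

\section{Linear limits}

From now on all groups have odd order, and $p$ is an odd prime.

Let $N\unlhd G$ and $\psi\in\Irr(N)$. If $A\le N$ is normal in $G$ and $\lambda$ is a linear character of $A$ under $\psi$, then $(G(\lambda),N(\lambda),\psi_\lambda)$ is a \emph{direct linear reduction} of $(G,N,\psi)$, where $\psi_\lambda$ is the Clifford correspondent. A linear limit $(G',N',\psi')$ is the end of a chain of such reductions that cannot be properly continued. Its \emph{center} $Z'$ and \emph{kernel} $K'$ are those of $(\psi')^{G'}$. Its \emph{central character} is the $G'$-invariant linear character $\zeta'$ of $Z'$ under $\psi'$, and $K'=\Ker(\zeta')$. We use the following facts from \cite[Section 3]{lo} and \cite{dl}.

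\begin{enumerate}
\item[(L1)] An irreducible character is monomial if and only if its Clifford correspondent over a linear character of a normal subgroup is monomial. Induction is a bijection $\Irr(G'|\psi')\to\Irr(G|\psi)$, and it preserves monomiality in both directions.
\item[(L2)] At each step we may take $A$ to contain the current center. Centers and kernels increase along a chain. If $N\le H\unlhd G$ and $\theta\in\Irr(H|\psi)$, the same chain of linear characters reduces $(G,H,\theta)$.
\item[(L3)] The group $Z'/K'$ is the center of $N'/K'$, and is maximal among the abelian normal subgroups of $G'/K'$ in $N'/K'$. If the limit is nilpotent, then $V=N'/Z'$ is abelian and $\zeta'([\cdot,\cdot])$ is a symplectic form on $V$. This form is \emph{anisotropic}, that is, $V$ has no non-trivial $G'$-invariant isotropic subgroup. In that case $\psi'$ is the only member of $\Irr(N'|\zeta')$, and $G'N=G(\psi)$.
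\item[(L4)] (Dade and Loukaki \cite[Theorem A]{dl}.) If one linear limit of $(G,N,\psi)$ is nilpotent then all are, and their groups $V$ are isomorphic as $G(\psi)/N$-groups.
\end{enumerate}

An anisotropic $p$-group $V$ is elementary abelian. A symplectic module is \emph{hyperbolic} if it has a self-perpendicular submodule.

\begin{theorem}\label{known}
Let $X$ have odd order, and let $V$ be a symplectic $\mathbb F_pX$-module.
\begin{enumerate}
\item[(a)] \textup{(Dade \cite[Theorem 3.2]{da}.)} If $V$ is hyperbolic for a Hall $p'$-subgroup of $X$, then it is hyperbolic for $X$.
\item[(b)] \textup{(Loukaki \cite[Theorem A]{hyp}.)} If $V$ is hyperbolic for every cyclic subgroup of $X$, then it is hyperbolic for $X$.
\item[(c)] \textup{(Dade \cite[Theorem 0]{da}.)} If $\chi\in\Irr(X)$ is monomial of $p$-power degree, then its irreducible constituents on any normal subgroup are monomial.
\end{enumerate}
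\end{theorem}

Let $\sigma$ be the Galois automorphism that fixes the roots of unity of $p$-power order and inverts those of order prime to $p$. Then $\Bp(X)$ is the set of $\sigma$-fixed members of $\Irr(X)$. Clifford correspondence over a $\sigma$-fixed character commutes with $\sigma$, and so respects the sets $\Bp$. If $\chi\in\Bp(X)$ and $L\unlhd X$, then $\sigma$ permutes the irreducible constituents of $\chi_L$. Their number is odd and they are conjugate, so $\sigma$ fixes them all. A group of odd order has no non-trivial real irreducible character. Hence
\begin{equation}\label{kernel}
O_{p'}(X)\le\Ker(\chi)\quad\text{for all }\chi\in\Bp(X).
\end{equation}
We write $\Bp(X|\theta)$ for $\Bp(X)\cap\Irr(X|\theta)$.

\begin{theorem}[Loukaki]\label{central}
Let $P$ be a normal $p$-subgroup of $X$ such that $Z(P)$ is maximal among the abelian normal subgroups of $X$ in $P$. Let $\zeta\in\Irr(Z(P))$ be faithful and $X$-invariant. If all members of $\Bp(X|\zeta)$ are monomial, then every $p'$-subgroup $Q$ with $PQ\unlhd X$ centralizes $P$.
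\end{theorem}

\begin{proof}
Some $p$-special character of $X$ lies over $\zeta$. It has $p$-power degree and is fixed by $\sigma$ (see \cite[Chapter 2]{is2}). Now apply \cite[Theorem B]{lo} with $S=1$.
\end{proof}

In the next two lemmas a $p'$-group $Y$ acts on a $p$-group $E$ and fixes $\alpha\in\Irr(E)$.

\begin{lemma}\label{ymon}
\begin{enumerate}
\item[(a)] Let $\lambda$ be a $Y$-invariant linear character, lying under $\alpha$, of a $Y$-invariant normal subgroup of $E$. Then $\alpha$ is $Y$-monomial if and only if $\alpha_\lambda$ is.
\item[(b)] Let $Z\unlhd E$ be $Y$-invariant with $E/Z$ elementary abelian. If $\alpha$ is $Y$-monomial and fully ramified over a linear character $\zeta$ of $Z$, then $E/Z$ is hyperbolic for $Y$.
\item[(c)] If $\alpha$ is $\gen y$-monomial for every $y\in Y$, then it is $Y$-monomial.
\end{enumerate}
\end{lemma}

\begin{proof}
The extensions of $\alpha$ to $E\rtimes Y$ differ by linear factors, and a subgroup of $p$-power index in $E\rtimes Y$ contains a conjugate of $Y$. So by Mackey's formula $\alpha$ is $Y$-monomial exactly when its extensions are monomial. Thus (a) follows from (L1).

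In (b), let $\alpha=\mu^E$ with $\mu$ a $Y$-invariant linear character of $H$. Then $Z\le H$, and $H/Z$ is isotropic because $\mu$ extends $\zeta$. Since $|E:H|^2=|E:Z|$, it is self-perpendicular.

By Glauberman's lemma there is a chain of direct linear reductions
\begin{equation}\label{chain}
(EY,E,\alpha)=(E_0Y,E_0,\alpha_0),\ \dots,\ (E_nY,E_n,\alpha_n)
\end{equation}
ending in a limit, where the $i$-th step uses a $Y$-invariant linear character $\lambda_i$ of a subgroup $A_i$. Let $Z$ be the center of the limit and $V=E_n/Z$. Under the hypothesis of (c), parts (a) and (b) show that $V$ is hyperbolic for all cyclic subgroups of $Y$. As $V$ is anisotropic, Theorem \ref{known}(b) gives $V=1$. So $\alpha_n$ is linear, and it induces $\alpha$.
\end{proof}

\begin{lemma}\label{glaub}
Assume that $Y$ is abelian. For $b\in Y$ let $\alpha^{(b)}\in\Irr(C_E(b))$ be the $\gen b$-Glauberman correspondent of $\alpha$.
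\begin{enumerate}
\item[(a)] If $\alpha$ is $Y$-monomial, then so is every $\alpha^{(b)}$.
\item[(b)] If $\alpha$ is not $Y$-monomial, then there is $Y_0\le Y$, with $Y/Y_0$ cyclic, such that $\alpha^{(b)}$ is not $Y$-monomial for any $b\in Y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem A]{in}, if a $b$-invariant character $\mu$ of a $b$-invariant subgroup induces $\alpha$, then $\mu^{(b)}$ induces $\alpha^{(b)}$. The correspondent of a linear character is its restriction, so (a) holds.

For (b) we use the chain \eqref{chain}, where now $V\ne1$. Let $Y_0$ be the kernel of a simple $Y$-submodule of $V$. Then $Y/Y_0$ is cyclic. Fix $b\in Y_0$. The form on $C_V(b)$ is non-singular and anisotropic, and $C_V(b)\neq1$. Since $C_V(b)\cong C_{E_n}(b)/C_Z(b)$, the character $\alpha_n^{(b)}$ is fully ramified over $C_Z(b)$. By Lemma \ref{ymon}(b) it is not $Y$-monomial.

The stabilizer of $\lambda_i^{(b)}$ in $C_{E_{i-1}}(b)$ is $C_{E_i}(b)$. The character $\alpha_i^{(b)}$ lies over $\lambda_i^{(b)}$ and induces $\alpha_{i-1}^{(b)}$, so it is the Clifford correspondent of the latter. Repeated use of Lemma \ref{ymon}(a) finishes the proof.
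\end{proof}

\begin{lemma}\label{bp}
Let $E$ be a normal $p$-subgroup of $X$ with $X/E$ $p$-nilpotent, and let $\alpha\in\Irr(E)$. Then all members of $\Bp(X|\alpha)$ are monomial if and only if $\alpha$ is $\gen y$-monomial for every $p'$-element $y\in X(\alpha)$.
\end{lemma}

\begin{proof}
Take a linear limit $(X',E',\alpha')$ of $(X,E,\alpha)$, with $Z',K',\zeta'$ and $V$ as above. Since $X'E=X(\alpha)$, a Hall $p'$-subgroup $Y$ of $X'$ is one of $X(\alpha)$. By (L1) and (L3), the first condition says that all members of $\Bp(X'|\zeta')$ are monomial. By Lemma \ref{ymon}, the second says that $\alpha'$ is $Y$-monomial. We show that each is equivalent to $V=1$.

Under the first condition $Y$ centralizes $V$, by Theorem \ref{central} applied to $X'/K'$. So under either condition $V$ is hyperbolic for $Y$, and Theorem \ref{known}(a) gives $V=1$. Conversely, let $V=1$. Then $\alpha'$ is linear. Also $E'/K'$ is central in $X'/K'$, which is therefore $p$-nilpotent. By \eqref{kernel} the members of $\Bp(X'|\zeta')$ are inflated from a $p$-group, so they are monomial.
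\end{proof}

\section{Proof of Theorem C}

We first treat the case where $y$ is good. The argument is close to that of \cite[Lemma 2.3]{hh}. We give it in full because our hypothesis concerns only elements that fix $\alpha$.

\begin{proposition}\label{good}
The conclusion of Theorem C holds if $c_\beta(b,y)=1$ for all $b\in G(\beta,\alpha)$ that commute with $y$ modulo $J$. Here no hypothesis on $M/O_p(M)$ is needed.
\end{proposition}

\begin{proof}
Put $K=M(\beta)$ and $T=G(\beta,\alpha)$. Let $\hat\beta$ be the canonical extension of $\beta$ to $K$. Then $\phi=\alpha\hat\beta$ is irreducible, lies over $\zeta$, and has stabilizer $T$ in $G(\beta)$.

Choose an extension of $\hat\beta$ to $K\gen y$. Among such extensions it is determined by its restriction to $J\gen y$. Multiply it by the canonical extension of $\alpha$ to $K\gen y/J$, to get an extension $\tilde\phi$ of $\phi$. If $t\in T$ commutes with $y$ modulo $K$, then by Glauberman's lemma $Kt$ contains an element $b$ commuting with $y$ modulo $J$. As $c_\beta(b,y)=1$, this $b$ fixes both factors of $\tilde\phi$. Hence $t$ fixes $\tilde\phi$.

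Let $f$ be the class function on $K\gen y$ that equals $\tilde\phi$ on $Ky$ and vanishes elsewhere. It is a non-zero linear combination of extensions of $\phi$. By the last paragraph, $f^T$ agrees on $Ky$ with a positive multiple of $f$. So
\begin{equation}\label{nonzero}
\text{some }\xi\in\Irr(T|\phi)\text{ does not vanish identically on }Ky.
\end{equation}
The character $\xi^G$ is irreducible and lies over $\zeta$. Thus $\xi^G=\lambda^G$ for a linear character $\lambda=\lambda_p\lambda_{p'}$ of a subgroup $H$, where the factors have $p$-power order and $p'$-order.

Extend $\lambda_p$ to a character $\mu$ of $HJ$ trivial on $J$. Then $\lambda^{HJ}=\mu\cdot(\lambda_{p'})^{HJ}$ is irreducible, and after conjugation we may assume that it lies over $\beta$. Put $U=(HJ)(\beta)$, and let $\eta\in\Irr(U)$ be the Clifford correspondent of $(\lambda_{p'})^{HJ}$. Then $\mu_U\eta$ induces $\xi^{G(\beta)}$.

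Let $\tau$ be the composite of $\sigma$ with complex conjugation. It fixes $\lambda_{p'}$, $\beta$ and $\hat\beta$. So it fixes $\eta$, and hence each irreducible constituent of $\eta_{U\cap K}$, since these are conjugate and odd in number. Such a constituent is $\hat\beta_{U\cap K}\nu$ for a unique irreducible character $\nu$ of the $p$-group $(U\cap K)/J$. Then $\nu$ is real, so $\nu=1$.

As $\hat\beta$ is $UK$-invariant and restricts irreducibly to $U\cap K$, restriction is a bijection from $\Irr(UK|\hat\beta)$ to $\Irr(U|\hat\beta_{U\cap K})$, by \cite[Lemma 2.11]{is2}. So $\eta$ extends to some $\hat\eta\in\Irr(UK|\hat\beta)$, and
\[
(\mu_U\eta)^{UK}=\delta\hat\eta,\qquad\text{where }\delta=(\mu_U)^{UK}.
\]
The left side is irreducible. Hence $\delta$ is an irreducible monomial character of $UK/J$, and its degree is a power of $p$.

Conjugating in $G(\beta)$, we may assume that $\delta\hat\eta$ lies over $\phi$. Then $\delta$ lies over $\alpha$, and the Clifford correspondent of $\delta\hat\eta$ in $UK\cap T$ induces $\xi$. By \eqref{nonzero}, a further conjugation in $T$ gives $y\in UK$.

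Since $UK\cap M=K$, the group $UK/K$ has a normal $p$-complement $W/K$, and $y\in W$. An irreducible constituent of $\delta_W$ over $\alpha$ has $p$-power degree, so it extends $\alpha$. It is monomial by Theorem \ref{known}(c). Therefore $\alpha$ is $Y$-monomial for each Hall $p'$-subgroup $Y$ of $W/J$, and so it is $\gen y$-monomial.
\end{proof}

We also need the theorem of Dade and Puig on the Clifford theory of Glauberman correspondents; see \cite{tu}, and compare \cite{lew}.

\begin{theorem}\label{dp}
Let $J$ be a normal $p'$-subgroup of $X$, and let $D$ be a $p$-subgroup with $JD\unlhd X$. An $X$-invariant $\gamma\in\Irr(J)$ extends to $X$ if and only if its $D$-Glauberman correspondent extends to $N_X(D)$.
\end{theorem}

\begin{proof}[Proof of Theorem C]
Suppose the theorem fails. Choose a counterexample $\beta,\alpha,y$ for which $E=M(\beta)/J$ has maximal order. Let $D\in\Syl_p(M(\beta))$. By the Frattini argument we may change $y$ within $Jy$ so that it normalizes $D$.

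Put $X=N_G(D)/D$ and $R=N_M(D)/D$, and identify $C=C_J(D)$ with its image in $X$. Since $D\ge O_p(M)$, it is normal in a Sylow $p$-subgroup of $M$. So $M=JN_M(D)$. For $\theta\in\Irr(C)$, let $\gamma_\theta\in\Irr(J)$ have $D$-Glauberman correspondent $\theta$, and put $E_\theta=M(\gamma_\theta)/J$. Then $E\unlhd E_\theta$, and there is a natural isomorphism
\begin{equation}\label{iso}
E_\theta/E\cong R(\theta)/C.
\end{equation}

Let $\Omega$ be the set of $y$-invariant $\theta\in\Irr(C)$ with $R(\theta)=C$. It contains the correspondent of $\beta$. Let $B$ consist of the elements of $X$ that fix $\alpha$ and commute with $y$ modulo $C$. For $b\in B$ define
\[
t(b)=\sum_{\theta\in\Omega,\ \theta^b=\theta}c_\theta(b,y).
\]

\begin{claim}
$t(b)\ge0$ for every $b\in B$.
\end{claim}

Write $bC=b_1u$ in $X/C$, where $b_1$ is the $p'$-part and $u$ the $p$-part. We have $X/C\cong N_{G/J}(E)/E$. So the abelian $p'$-group $\gen{yC,b_1}$ lifts isomorphically to a subgroup $Y$ of $G/J$ containing $yJ$. We identify the two groups. Then $Y$ fixes $\alpha$, and $\alpha$ is not $Y$-monomial. Choose $Y_0$ as in Lemma \ref{glaub}(b).

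The map $\ZZ^2\to Y/Y_0$ sending $(i,j)$ to $b_1^iy^jY_0$ has cyclic image. By the elementary divisor theorem, its kernel contains a member of a basis of $\ZZ^2$. Hence there are elements
\[
b'=b_1^iy^j\in Y_0,\qquad y'=b_1^ky^l,\qquad\text{with }il-jk=1.
\]
The pairs $(b,y)$ and $(b'u,y')$ generate the same subgroup of $X/C$. If this subgroup fixes $\theta$, then
\begin{equation}\label{sl2}
c_\theta(b,y)=c_\theta(b_1,y)=c_\theta(b',y')=c_\theta(b'u,y'),
\end{equation}
because $c_\theta$ is an alternating bicharacter and the order of $u$ is prime to $|Y|$.

Let $R_1/C$ be the centralizer of $b'u$ in $R/C$. It is normalized by $y'$. Suppose that $\theta\in\Irr(C)$ is fixed by $b$ and $y$, and that $R_1(\theta)=C$. We show that $R(\theta)=C$.

The $p$-element $u$ acts on the $p$-group $C_{R(\theta)/C}(b')$ without non-trivial fixed points. So this group is trivial, and \eqref{iso} gives
\begin{equation}\label{same}
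C_{E_\theta}(b')=C_E(b').
\end{equation}
Hence there is a unique $b'$-invariant $\alpha_1\in\Irr(E_\theta)$ with $\alpha_1^{(b')}=\alpha^{(b')}$. It is $Y$-invariant. It lies over $\zeta$, since the image of $Z$ is central and contained in $C_E(b')$. As $b'\in Y_0$, the two parts of Lemma \ref{glaub} show that $\alpha_1$ is not $Y$-monomial. By Lemma \ref{ymon}(c), it is not $\gen{y_1}$-monomial for some $y_1\in Y$. Thus $\gamma_\theta$, $\alpha_1$ and a preimage of $y_1$ form another counterexample. The maximality of $|E|$ forces $E_\theta=E$, that is, $R(\theta)=C$.

By this and \eqref{sl2}, $t(b)$ is exactly the sum in Theorem B for the group $R_1$ and representatives of $b'u$ and $y'$. The claim follows.

\medskip
Since $t(1)=|\Omega|>0$, we obtain
\[
0<\sum_{b\in B}t(b)=\sum_{\theta\in\Omega}\ \sum_{b\in B(\theta)}c_\theta(b,y).
\]
So for some $\theta\in\Omega$ the linear character $c_\theta(\cdot,y)$ of $B(\theta)$ is trivial. Put $\gamma=\gamma_\theta$. Then $y$ fixes $\gamma$, and $M(\gamma)/J=E$.

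Let $b\in G(\gamma,\alpha)$ commute with $y$ modulo $J$. We show that $c_\gamma(b,y)=1$. We may replace $b$ by its $p'$-part, and then by an element of $Jb$ that normalizes $D$. The image of $b$ in $X$ now lies in $B(\theta)$, so $\theta$ extends to the $p'$-group $C\gen{b,y}$. Hence $\theta$ extends to $D\rtimes C\gen{b,y}$, which is the normalizer of $D$ in $JD\gen{b,y}$. By Theorem \ref{dp}, $\gamma$ extends to $J\gen{b,y}$, as required.

Proposition \ref{good}, applied to $\gamma$, shows that $\alpha$ is $\gen y$-monomial. This contradiction proves the theorem.
\end{proof}

\begin{remark}\label{where}
The $p$-nilpotency of $G/M$ is used only at the end of Proposition \ref{good}. The hypothesis on $M/O_p(M)$ is used only for \eqref{iso}. Without it, $R(\theta)/C$ is merely $N_{E_\theta}(E)/E$, and \eqref{same} no longer follows.
\end{remark}

\section{Centralizers of $p'$-elements}

In this section $G$ satisfies Condition \Yp, with a fixed series. Subgroups and quotients carry the induced series. We consider triples $[G,Z,\zeta]$, where $Z\le G_1$ is normal in $G$ and $\zeta$ is a $G$-invariant linear character of $Z$. Such a triple may have the following properties.
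\begin{enumerate}
\item[(M)] All members of $\Irr(G|\zeta)$ are monomial.
\item[(C)] For every $p'$-element $x\in G_2$, all members of $\Bp(C_G(x)|\zeta_{C_Z(x)})$ are monomial.
\end{enumerate}

\begin{lemma}\label{red}
\begin{enumerate}
\item[(a)] Neither property is affected by factoring out $\Ker(\zeta)$.
\item[(b)] Let $Z\le A\le G_1$ with $A\unlhd G$, and let $\lambda$ be a linear character of $A$ extending $\zeta$. Then each property passes from $[G,Z,\zeta]$ to $[G(\lambda),A,\lambda]$.
\item[(c)] Assume that $\zeta$ is faithful, that $Z$ is maximal among the abelian normal subgroups of $G$ in $G_1$, and that \textup{(M)} or \textup{(C)} holds. Then $G_2=G_1\times J$ for a $p'$-group $J$. The group $M=G_3$ has normal $p$-complement $J$, the Sylow $p$-subgroups of $M/O_p(M)$ are abelian, and $G/M$ is $p$-nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $C_G(x)$ covers the centralizer of $x$ modulo any normal $p$-subgroup. For (M), part (b) is (L1). For (C), let $x\in G_2(\lambda)$ be a $p'$-element, and let $\lambda_0$ be the restriction of $\lambda$ to $C_A(x)$. We have $A=[A,x]C_A(x)$, and $\lambda$ is trivial on $[A,x]$. Therefore
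\begin{equation}\label{stab}
C_G(x)(\lambda_0)=C_{G(\lambda)}(x),
\end{equation}
and (L1) applies again. In (c) we have $Z=Z(G_1)$. Either property makes the members of $\Bp(G|\zeta)$ monomial, where for (C) we take $x=1$. By Theorem \ref{central}, a Hall $p'$-subgroup $J$ of $G_2$ centralizes $G_1$. The rest follows from Condition \Yp.
\end{proof}

\begin{proposition}\label{MC}
Property \textup{(M)} implies property \textup{(C)}.
\end{proposition}

\begin{proof}
We use induction on $|G:Z|$. We may assume that $\zeta$ is faithful, so that $Z$ is central. Let $x\in G_2$ be a $p'$-element, put $T=C_G(x)$, and let $\chi\in\Bp(T|\zeta)$.

Suppose that $Z<A\le G_1$ for an abelian $A\unlhd G$. Choose $\lambda_0\in\Irr(C_A(x))$ under $\chi$, and extend it to a character $\lambda$ of $A$ trivial on $[A,x]$. Then $x\in G(\lambda)$. By Lemma \ref{red}(b) and induction, $[G(\lambda),A,\lambda]$ has property (C). So $\chi_{\lambda_0}$ is monomial by \eqref{stab}, and hence so is $\chi$.

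Otherwise Lemma \ref{red}(c) applies, and $x\in J$. Let $D\in\Syl_p(T\cap M)$. By \eqref{kernel}, $\chi$ is a character of $T/(T\cap J)$. In this group the image of $D$ is normal, with $p$-nilpotent quotient, and $N_T(D)$ maps onto the whole group. Let $\alpha\in\Irr(D)$ lie under $\chi$, and let $y\in N_T(D)$ be a $p'$-element fixing $\alpha$. Corollary \ref{dict}(a) gives a $y$-invariant $\beta\in\Irr(J)$ with $M(\beta)=JD$. By Theorem C, $\alpha$ is $\gen y$-monomial. So $\chi$ is monomial by Lemma \ref{bp}.
\end{proof}

\begin{proposition}\label{CS}
Assume that $[G,Z,\zeta]$ has property \textup{(C)}. If $J_0\le G_2$ is a normal $p'$-subgroup of $G$ and $\beta_0\in\Irr(J_0)$, then all members of $\Bp(G(\beta_0)|\zeta)$ are monomial.
\end{proposition}

\begin{proof}
Note that $G_1$ centralizes $J_0$, and so lies in $T=G(\beta_0)$. Let $\chi\in\Bp(T|\zeta)$. Again we use induction on $|G:Z|$ and assume that $\zeta$ is faithful. If $Z<A\le G_1$ for an abelian $A\unlhd G$, choose $\lambda\in\Irr(A)$ under $\chi$. Then $J_0\le G(\lambda)$, and the proposition for $[G(\lambda),A,\lambda]$ shows that $\chi_\lambda$ is monomial.

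So we may use Lemma \ref{red}(c), and $J_0\le J$. Let $D\in\Syl_p(T\cap M)$, and let $\alpha\in\Irr(D)$ lie under $\chi$. Let $y\in N_T(D)$ be a $p'$-element fixing $\alpha$. By Corollary \ref{dict}(b), there are $x\in J_0$ with $D\in\Syl_p(C_M(x))$, and a $p'$-element of $C_G(x)$ that acts on $D$ as $y$ does. Property (C) and Lemma \ref{bp}, applied to $C_G(x)/C_J(x)$, show that $\alpha$ is $\gen y$-monomial. Now Lemma \ref{bp}, applied to $T/(T\cap J)$, shows that $\chi$ is monomial.
\end{proof}

\section{Proofs of Theorems A, D and E}

All three theorems follow from Proposition \ref{MC} and the next result.

\begin{theorem}\label{limits}
Let $G$ have odd order and let $N\unlhd G$. For each prime $p$ at which $N$ has non-abelian Sylow subgroups, assume that $G$ satisfies Condition \Yp\ and that $[G,1,1]$ has property \textup{(C)}. Then all linear limits of $(G,N,\psi)$ are nilpotent, for every $\psi\in\Irr(N)$.
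\end{theorem}

\begin{proof}
We use induction on $|N|$, and assume that $N>1$. Let $N/L$ be a chief factor of $G$, say an $s$-group for the prime $s$, and let $\phi\in\Irr(L)$ lie under $\psi$. By induction, a linear limit $(G',L',\phi')$ of $(G,L,\phi)$ is nilpotent. Let $Z'$ and $K'$ be its center and kernel. It suffices to prove, for each prime $p\ne s$, that
\begin{equation}\label{goal}
N(\phi)/L\text{ acts trivially on the Sylow $p$-subgroup of }L'/Z'.
\end{equation}
Indeed, the $s$-elements of $N\cap G'$ then centralize the Hall $s'$-subgroup of $L'/K'$, so $(N\cap G')/K'$ is nilpotent. By (L2) we can continue to a nilpotent limit of $(G,N,\psi)$, and (L4) gives the result.

Fix $p\ne s$. If $N$ has abelian Sylow $p$-subgroups, then the symplectic group in \eqref{goal} is trivial. So we assume Condition \Yp\ and property (C) at $p$. By (L4) we may check \eqref{goal} on a limit of our choice, and we build one in three steps. Put $P=L\cap G_1$ and $B=L\cap G_3$. Choose $\omega\in\Irr(B)$ under $\phi$, and $\pi\in\Irr(P)$ under $\omega$.

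\medskip\noindent\emph{Step 1.}
Pass to a linear limit of $(G,P,\pi)$, reducing $\omega$ and $\phi$ along with $\pi$, and factor out the kernel of that limit. We keep the same letters for the resulting groups and characters. Let $Z$ be the center and $\zeta$ the central character of the limit. By Lemma \ref{red}, the triple $[G,Z,\zeta]$ has property (C). By (L3) and Theorem \ref{central}, a Hall $p'$-subgroup $J_0$ of $L\cap G_2$ centralizes $P$. So $J_0\unlhd G$, and $J_0$ is a normal $p$-complement of $B$.

\medskip\noindent\emph{Step 2.}
Take a chain of direct linear reductions $(X_i,B\cap X_i,\omega_i)$, for $0\le i\le n$, from $(G,B,\omega)$ to a limit. Let the $i$-th reduction use the linear character $\lambda_i$ of $A_i$, and put $A_0=Z$ and $\lambda_0=\zeta$. We may assume that $A_{i-1}\le A_i$ and, by adding a trivial reduction, that $A_n$ is the center of the limit. We insert before the $i$-th reduction the one given by the restriction of $\lambda_i$ to $A_{i-1}(A_i\cap J_0)$. After renumbering, each reduction is of one of two types:
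\[
\text{(I)}\quad A_i=A_{i-1}(A_i\cap J_0),\qquad\qquad\text{(II)}\quad A_i\cap J_0=A_{i-1}\cap J_0 .
\]
Put $J_i=J_0\cap X_i$, and let $\mu_i$ be the $p$-part of $\lambda_i$. If $\beta\in\Irr(J_i)$ lies under $\omega_i$, then $[A_i,J_i]\le J_i\cap\Ker(\lambda_i)\le\Ker(\beta)$. So $A_i\le X_i(\beta)$.

\begin{claim}
If $\beta\in\Irr(J_i)$ lies under $\omega_i$, then every $\xi\in\Bp(X_i(\beta)|\mu_i)$ is monomial.
\end{claim}

For $i=0$ this is Proposition \ref{CS}. Let $i>0$, and assume the claim for $i-1$.

In type (I), $X_i$ is the stabilizer in $X_{i-1}$ of the restriction of $\lambda_i$ to $A_i\cap J_0$. So $\gamma=\beta^{J_{i-1}}$ is irreducible and lies under $\omega_{i-1}$. By the Frattini argument, $X_{i-1}(\gamma)=J_{i-1}X_i(\beta)$. Hence
\[
X_i(\beta)/J_i\cong X_{i-1}(\gamma)/J_{i-1}.
\]
By \eqref{kernel}, $\xi$ is a character of the left side. It corresponds to a member of $\Bp(X_{i-1}(\gamma)|\mu_{i-1})$, and so it is monomial.

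In type (II), the $p'$-part of $\lambda_i$ is determined by its restriction to $A_i\cap J_0$, and so is $X_{i-1}$-invariant. Thus $X_i=X_{i-1}(\mu_i)$. Since $[A_i,J_{i-1}]\le A_i\cap J_0\le\Ker(\mu_i)$, we have $J_i=J_{i-1}$. So $\xi$ is the Clifford correspondent over $\mu_i$ of a member of $\Bp(X_{i-1}(\beta)|\mu_{i-1})$. It is monomial by (L1). This proves the claim.

\medskip
Let $K_n=\Ker(\lambda_n)$. The limit we have reached inflates to a limit of the original triple $(G,B,\omega)$. As $B\le L$, our induction shows that $(B\cap X_n)/K_n$ is nilpotent. So $\omega_n$ is $X_n$-invariant and has a single irreducible constituent on $J_n$. By the claim, all members of $\Bp(X_n|\mu_n)$ are monomial.

In $X_n/K_nJ_n$, the image of $B\cap X_n$ is a normal $p$-subgroup. It is $X_n$-isomorphic to the Sylow $p$-subgroup of $(B\cap X_n)/K_n$, so by (L3) Theorem \ref{central} applies to it and $\mu_n$. The group $(N\cap G_4)/B$ is a $p'$-group, because $(N\cap G_3)/B$ is an $s$-group. Also $G_4$ contains every $s$-element of $G$. We conclude that
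\begin{equation}\label{lower}
\text{the $s$-elements of $N\cap X_n$ centralize }O_p\bigl((B\cap X_n)/K_n\bigr).
\end{equation}

\medskip\noindent\emph{Step 3.}
Continue to a linear limit of $(G,L,\phi)$, with ambient group $X\le X_n$ and kernel $K\ge K_n$. Let $S$ be the Sylow $p$-subgroup of the nilpotent group $(L\cap X)/K$, and let $t$ be an $s$-element of $N\cap X$. The image of $S$ in the $p$-nilpotent group $X/(G_3\cap X)K$ is a normal $p$-subgroup, so $t$ centralizes it. Since $K\le L$, this gives
\[
[S,t]\le (B\cap X)K/K .
\]
The right side is a $t$-invariant section of $(B\cap X_n)/K_n$. By \eqref{lower} we get $[S,t,t]=1$, and so $[S,t]=1$ by coprime action. The $s$-elements of $N\cap X$ cover $(N\cap X)/(L\cap X)\cong N(\phi)/L$. This proves \eqref{goal} and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem E]
For each prime in question, $[G,1,1]$ has property (M), and hence property (C) by Proposition \ref{MC}. By Theorem \ref{limits} every linear limit $(G',N',\psi')$ of $(G,N,\psi)$ is nilpotent. Then $\psi'$ is monomial, and it induces $\psi$.
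\end{proof}

\begin{proof}[Proof of Theorem D]
In Condition \Yp\ we may replace $G_1$ by $O_p(G)$ and multiply the other three terms by $O_{p,p'}(G)$. Then $G_2=O_{p,p'}(G)$, and the condition in the theorem says that $[G,1,1]$ has property (C) for every $p$. It is necessary by Proposition \ref{MC}. It is sufficient by Theorem \ref{limits} with $N=G$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Fix a prime $p$. The solvable group $R/F$ has abelian Sylow $p$-subgroups, so its $p$-length is at most one. Hence the subgroups defined by
\[
G_1=O_p(F),\quad G_2/F=O_{p'}(R/F),\quad G_3/F=O_{p',p}(R/F),\quad G_4/R=O_{p'}(G/R)
\]
satisfy Condition \Yp. So Theorem E applies to every normal subgroup of $G$. The structural hypothesis is inherited by subgroups, and the statement about subnormal subgroups follows by induction along a subnormal series.
\end{proof}

\end{document}
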